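\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

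\begin{document}

\title[The Hochster-Roberts theorem for coherent rings]{Rings of invariants and the Hochster-Roberts theorem for coherent regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hochster-Roberts theorem, by which a direct summand of a regular ring is Cohen-Macaulay, is examined for coherent regular rings. In characteristic zero it fails as completely as it can: every integrally closed domain containing $\Q$ is the ring of invariants, with a Reynolds operator, of a coherent regular domain of weak dimension at most two. For excellent subrings the theorem is shown to hold in prime characteristic, and also in characteristic zero when the regular ring is stably coherent.
\end{abstract}

\subjclass[2020]{Primary 13A50, 13H10; Secondary 13D05, 13D22}
\keywords{Coherent regular ring, ring of invariants, pure subring, Cohen-Macaulay ring}

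\maketitle

\section{Introduction}

Hochster and Roberts \cite{HR} proved that the invariants of a linearly reductive group acting on a Noetherian regular algebra over a field form a Cohen-Macaulay ring. The group matters only through its Reynolds operator, for every pure subring of a Noetherian regular ring is Cohen-Macaulay (\cite{HH95}, \cite{HeM}). Much of the theory of non-Noetherian Cohen-Macaulay rings grew out of the wish to have such results for coherent regular rings. Glaz (\cite{Glaz92}, \cite{Glaz94}) asked for a suitable definition. She conjectured that $R^G$ is Cohen-Macaulay if $R$ is coherent and regular, there is a module retraction $R\to R^G$, and $R$ is a finitely generated $R^G$-module. Hamilton and Marley \cite{HaM} supplied a definition and treated invariants in dimension two, and Hummel and Marley \cite{HuM} placed a class of coherent Gorenstein rings between the regular and the Cohen-Macaulay ones. Later work on invariants includes a version of the Hochster-Eagon theorem for finite groups \cite{AT} and results on pure subrings of polynomial rings in infinitely many variables \cite{ADT}. On the negative side, a non-Noetherian normal semigroup ring need not be Cohen-Macaulay in the sense of Hamilton and Marley \cite{KW}.

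The finiteness hypothesis in Glaz's conjecture has no counterpart in the Hochster-Roberts theorem. One is thus led to ask which rings occur as direct summands of coherent regular rings, and whether they are Cohen-Macaulay. An easy necessary condition is normality. Our main result is that in characteristic zero there is no other.

\begin{thm}\label{thmA}
Let $A$ be an integrally closed domain containing $\Q$ and let $G$ be an infinite group. There exist a domain $R$ containing $A$ and an action of $G$ on $R$ by ring automorphisms such that the following hold:
\begin{enumerate}
\item The kernel of every matrix over $R$ is free of finite rank. In particular, $R$ is coherent and regular, of weak dimension at most two.
\item $R^G=A$.
\item There is an $A$-linear map $\rho\colon R\to A$ with $\rho(1)=1$ and $\rho(\sigma a)=\rho(a)$ for all $\sigma\in G$ and $a\in R$.
\end{enumerate}
If $A$ and $G$ are countable, then $R$ may be taken to be countable.
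\end{thm}

It follows that the pure subrings of coherent regular $\Q$-algebras are exactly the normal $\Q$-algebras (Corollary \ref{classify}). The ring $A$ may be finitely generated over $\Q$ and not Cohen-Macaulay. Hence the Hochster-Roberts theorem is false for coherent regular rings under \emph{every} definition of Cohen-Macaulay which extends the Noetherian one, and the finiteness hypothesis cannot be removed from Glaz's conjecture.

Two things are responsible for this failure: the characteristic, and the loss of coherence on passing to polynomial rings. Removing either one restores the theorem for excellent subrings.

\begin{thm}\label{thmB}
Let $R$ be a coherent regular ring containing a field, and let $A$ be an excellent Noetherian pure subring of $R$.
\begin{enumerate}
\item $R$ is a pure subring of each of its integral extensions.
\item If $R$ has prime characteristic, then $A$ is Cohen-Macaulay.
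\item If $R$ contains $\Q$ and $R[t_1,\dots,t_n]$ is coherent for all $n$, then $A$ is Cohen-Macaulay and has rational singularities.
\end{enumerate}
\end{thm}

Part (1) extends Hochster's direct summand theorem \cite{Ho73} to coherent rings, and part (3) extends the theorem of Boutot \cite{Bou} for summands of regular rings. Some cases are not settled here. We do not know whether (1) and (2) hold in mixed characteristic. Also, the action in Theorem \ref{thmA} is that of an abstract group, and we do not know whether the polynomial hypothesis in (3) is needed when $A$ is the ring of invariants of a reductive algebraic group acting rationally.

The proofs draw on several earlier ideas. Making a module of syzygies free by adjoining a generic basis goes back to the generic free resolutions of Hochster \cite{Ho75} and Bruns \cite{Br}, and the simplest case of our construction is Hochster's example involving the minors of a $2\times 3$ matrix (Remark \ref{minors}). What is added here is that, by carrying along a family of valuation rings, the process can be repeated indefinitely without losing either the bases already adjoined or the Reynolds operator. Parts (1) and (2) of Theorem \ref{thmB} use the Frobenius methods of \cite{PS}, \cite{Ho73} and \cite{HH92}, with coherence taking the place of Krull's intersection theorem. Part (3) combines a trace argument, known for Noetherian regular rings, with the method of Kov\'acs \cite{Kov}. Splitting theorems of this kind were proved for valuation rings by Antieau and Datta \cite{AD}.

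Section two collects what we need about regular rings and purity. The basic step of the construction is carried out in section three. In section four we prove Theorem \ref{thmA} and draw consequences, including one for coherent Gorenstein rings. Section five contains the proof of Theorem \ref{thmB}.

\section{Preliminaries}

All rings are commutative with identity. As in \cite{HuM}, a \emph{quasi-local} ring is a ring with a unique maximal ideal, and a \emph{local} ring is a Noetherian quasi-local ring. A ring $R$ is \emph{coherent} if its finitely generated ideals are finitely presented. In that case the finitely presented modules are closed under kernels, cokernels and extensions. The ring is \emph{stably coherent} if $R[t_1,\dots,t_n]$ is coherent for every $n$. It is \emph{regular} if, for each maximal ideal $\fm$, all finitely generated ideals of $R_\fm$ have finite projective dimension. It is \emph{normal} if its localizations at prime ideals are integrally closed domains.

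\begin{prop}\label{regular}
Let $R$ be a coherent regular ring and $\fq$ a prime ideal. Then the following hold:
\begin{enumerate}
\item $R_\fq$ is coherent and regular, and it is stably coherent if $R$ is.
\item Every finitely presented $R_\fq$-module has a finite resolution by finitely generated free modules.
\item $R_\fq$ is an integrally closed domain.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{Ber} and \cite[Chapter 2 and Section 6.2]{Glaz89}.
\end{proof}

A ring homomorphism $A\to R$ is \emph{pure} if $M\to M\otimes_AR$ is injective for every $A$-module $M$. Equivalently, every finite system of linear equations over $A$ which is solvable in $R$ is solvable in $A$. A homomorphism with an $A$-linear retraction is pure. A composite of pure homomorphisms is pure, and if $A\to R\to S$ is pure then so is $A\to R$. If $A\to R$ is pure, then $IR\cap A=I$ for all ideals $I$ of $A$, and $H(C)\to H(C\otimes_AR)$ is injective for all complexes $C$ of $A$-modules.

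The next lemma is standard for Noetherian rings, and the usual proof works in general.

\begin{lemma}\label{localize}
Let $A\to R$ be pure and let $\fp$ be a prime ideal of $A$. Then there is a prime ideal $\fq$ of $R$ for which the induced map $A_\fp\to R_\fq$ is defined and pure.
\end{lemma}

\begin{proof}
After localizing at $\fp$ we may assume $A$ is quasi-local. Let $E$ be an injective hull of its residue field $k$, and let $u\in E$ be the image of $1\in k$. As $u\otimes 1$ is nonzero in $E\otimes_AR$, it is nonzero in $E\otimes_AR_\fq$ for some $\fq$. Let $z$ be a nonzero element of an $A$-module $M$. The surjection $Az\to k$ extends to a map $M\to E$ sending $z$ to $u$. Hence $z\otimes 1$ is nonzero in $M\otimes_AR_\fq$.
\end{proof}

\begin{cor}\label{normal}
A pure subring of a coherent regular ring is normal.
\end{cor}

\begin{proof}
By Lemma \ref{localize} and Proposition \ref{regular}, it is enough to show that a pure subring $A$ of an integrally closed domain $R$ is integrally closed. If $a/b$ is integral over $A$, where $a,b\in A$ and $b\ne 0$, then $a\in bR\cap A=bA$.
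\end{proof}

We write $\depth_IR$ for the non-Noetherian depth (or true grade) of an ideal $I$, as in \cite[Section 2]{HuM}, with the convention that it is infinite if $I=R$. It depends only on the radical of $I$. The acyclicity criterion of Buchsbaum and Eisenbud holds over any ring in terms of this depth:

\begin{prop}\label{BE}
Let $\mathbf F\colon 0\to F_n\xrightarrow{d_n}\cdots\xrightarrow{d_1}F_0$ be a complex of finitely generated free modules over a nonzero ring $R$. Put $r_i=\sum_{j\ge i}(-1)^{j-i}\rank F_j$, and let $I_i$ be the ideal of $r_i\times r_i$ minors of $d_i$. Then $\mathbf F$ is acyclic if and only if $\depth_{I_i}R\ge i$ for $1\le i\le n$.
\end{prop}

\begin{proof}
See \cite[Theorem 9.1.6]{BH}.
\end{proof}

Characteristic zero enters the proof of Theorem \ref{thmA} only through the following fact.

\begin{lemma}\label{haar}
Let $T$ be an $r\times r$ matrix of indeterminates. There is a $\Q$-linear map $\int\colon\Q[T,1/\det T]\to\Q$ with $\int 1=1$ such that, for every field $K\supseteq\Q$, its $K$-linear extension satisfies
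$$\textstyle\int f(CT)=\int f(T)$$
for all $f\in K[T,1/\det T]$ and $C\in\GL_r(K)$.
\end{lemma}

\begin{proof}
The group $\GL_r$ is linearly reductive over $\Q$, and its invariants under left translation on $\Q[T,1/\det T]$ are the constants. Let $\int$ be the Reynolds operator. It is a morphism of representations of the algebraic group, so it remains invariant after extension of scalars.
\end{proof}

\section{Generic bases}

Fix an infinite group $G$. We work with families of valuation rings rather than with single rings, because the family records which matrices are to remain split injective in all later extensions.

\begin{defn}
A \emph{valuation system} is a pair $(K,\cV)$, where $K$ is a field of characteristic zero with an action of $G$, and $\cV$ is a nonempty $G$-stable set of valuation rings of $K$, each containing $\Q$. We put $\cO(\cV)=\bigcap_{V\in\cV}V$.
\end{defn}

Here a valuation ring of $K$ is understood to have fraction field $K$, and $K$ itself is allowed. Note that $G$ acts on $\cO(\cV)$.

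\begin{lemma}\label{lattice}
Let $V$ be a valuation ring of $K$ and $W$ an $r$-dimensional subspace of $K^m$. Then $W\cap V^m$ is a free direct summand of $V^m$ of rank $r$.
\end{lemma}

\begin{proof}
The module $V^m/(W\cap V^m)$ is finitely generated and torsion-free, hence free. So $W\cap V^m$ is a direct summand of $V^m$, and is therefore free. It spans $W$ over $K$, so its rank is $r$.
\end{proof}

The following proposition is the basic step.

\begin{prop}\label{step}
Let $(K,\cV)$ be a valuation system. There is a valuation system $(K',\cV')$, where $K'$ is a $G$-equivariant extension of $K$, such that the following hold for $R=\cO(\cV)$ and $R'=\cO(\cV')$:
\begin{enumerate}
\item Every member of $\cV'$ contains a member of $\cV$. In particular, $R\subseteq R'$.
\item For every subspace $W\subseteq K^m$ of dimension $r>0$, there is an $m\times r$ matrix over $R'$ whose columns are a basis of $W\otimes_KK'$ and which has a left inverse over each member of $\cV'$.
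\item There is a $G$-equivariant $R$-linear map $\rho\colon R'\to R$ with $\rho(1)=1$.
\item $(R')^G=R^G$.
\item $K'$ is countable if $K$ and $G$ are.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct the field. Let $I$ be the set of triples $i=(m,W,g)$, where $m\ge 1$, $W$ is a nonzero subspace of $K^m$, and $g\in G$. The group $G$ acts freely on $I$ by $\sigma(m,W,g)=(m,\sigma W,\sigma g)$. For $i=(m,W,g)$ put $r_i=\dim W$. Choose an $m\times r_i$ matrix $B_i$ over $K$ whose columns are a basis of $W$, and let $T_i$ be an $r_i\times r_i$ matrix of new indeterminates. Set
$$H=\Q[\,T_i,\,1/\det T_i\mid i\in I\,],\qquad P=K\otimes_\Q H,\qquad \Psi_i=B_iT_i,$$
and let $K'$ be the fraction field of $P$. The columns of $\Psi_i$ are a basis of $W\otimes_KK'$. Part (5) is clear.

Next we extend the action of $G$. For $\sigma\in G$ and $i\in I$, the columns of $B_{\sigma i}$ and of $\sigma(B_i)$ are bases of the same subspace. Hence $B_{\sigma i}=\sigma(B_i)C_{\sigma,i}$ for some $C_{\sigma,i}\in\GL_{r_i}(K)$. Extend $\sigma$ to an automorphism of $P$, and so of $K'$, by
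$$\sigma(T_i)=C_{\sigma,i}\,T_{\sigma i}.$$
Then $\sigma(\Psi_i)=\Psi_{\sigma i}$. The entries of the matrices $\Psi_i$ generate $K'$ over $K$, so this property determines the extension uniquely. We therefore obtain an action of $G$ on $K'$ which preserves $P$.

Now let $V\in\cV$. For each $i=(m,W,g)$, choose a matrix $B_{i,V}$ whose columns are a $V$-basis of $W\cap V^m$. By Lemma \ref{lattice} it has a left inverse over $V$. Write $B_i=B_{i,V}D_{i,V}$ with $D_{i,V}\in\GL_{r_i}(K)$, and put $T_{i,V}=D_{i,V}T_i$, so that
\begin{equation}\label{factor}
\Psi_i=B_{i,V}\,T_{i,V}.
\end{equation}
Define
$$P_V=V[\,T_{i,V},\,1/\det T_{i,V}\mid i\in I\,]\subseteq P.$$
A different choice of $B_{i,V}$ multiplies $T_{i,V}$ on the left by an element of $\GL_{r_i}(V)$, so $P_V$ depends only on $V$. Applying $\sigma$ to \eqref{factor} then shows that $\sigma(P_V)=P_{\sigma V}$. The entries of the $T_{i,V}$ are algebraically independent over $K$ and generate $K'$. Thus $P_V$ is a localization of a polynomial ring over $V$, and is an integrally closed domain with fraction field $K'$.

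Let $\cV'$ be the set of all valuation rings of $K'$ which contain $P_V$ for some $V\in\cV$. Then $(K',\cV')$ is a valuation system and (1) holds. An integrally closed domain is the intersection of its valuation overrings, so
\begin{equation}\label{intersection}
R'=\bigcap_{V\in\cV}P_V\subseteq P.
\end{equation}
By \eqref{factor}, the matrix $\Psi_i$ has entries in $P_V$ and a left inverse over $P_V$, for every $V\in\cV$. Taking $i=(m,W,1)$ gives (2).

For (3), let $\int\colon H\to\Q$ be the tensor product, over all $i\in I$, of the maps of Lemma \ref{haar}. This is well defined because each of them sends $1$ to $1$. Let $\rho\colon P\to K$ be its $K$-linear extension. For $h\in H$ and any matrices $C_i\in\GL_{r_i}(K)$, Lemma \ref{haar} gives
\begin{equation}\label{invariance}
\rho\bigl(h((C_iT_i)_{i\in I})\bigr)=\textstyle\int h\ \in\Q.
\end{equation}
The $V$-module $P_V$ is spanned by the elements $h((D_{i,V}T_i)_{i\in I})$ with $h\in H$. Since $\Q\subseteq V$, we get $\rho(P_V)\subseteq V$. Hence $\rho(R')\subseteq R$ by \eqref{intersection}. Moreover, $\int$ is unchanged when the indices are permuted by $\sigma\in G$, so \eqref{invariance} also gives $\rho(\sigma h)=\int h$ for $h\in H$. Therefore
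$$\rho(\sigma(ah))=\sigma(a)\textstyle\int h=\sigma(\rho(ah))\qquad\text{for } a\in K,\ h\in H.$$
The restriction of $\rho$ to $R'$ is the map required in (3).

It remains to prove (4). For $J\subseteq I$ let $P^J$ be the $K$-subalgebra of $P$ generated by the entries of $T_i$ and by $1/\det T_i$ for $i\in J$. Then $\sigma(P^J)=P^{\sigma J}$, and $P^J\cap P^{J'}=K$ when $J$ and $J'$ are disjoint. Let $f\in(R')^G$ and choose a finite set $J$ with $f\in P^J$. As $G$ is infinite and acts freely on $I$, there is $\sigma\in G$ with $J\cap\sigma J=\emptyset$. Then $f=\sigma f$ lies in $P^J\cap P^{\sigma J}=K$, and so $f=\rho(f)\in R$.
\end{proof}

\begin{remark}\label{minors}
Let $K=\Q(x,y,z)$, let $\cV$ consist of the valuation overrings of $A=\Q[x,y,z]$, and let $W\subseteq K^3$ be the space of relations on $x,y,z$. The proposition adjoins a $3\times 2$ matrix $\Psi$, and $(x,y,z)$ becomes $w(\Delta_1,\Delta_2,\Delta_3)$, where $w\in R'$ and the $\Delta_j$ are the signed maximal minors of $\Psi$. The subring $\Q[\Psi,w]$ is a polynomial ring in seven variables, and $A$ is its ring of $\GL_2$-invariants. This is essentially the splitting used by Hochster to show that, in characteristic zero, the ideal $(\Delta_1,\Delta_2,\Delta_3)$ of height two has nonzero third local cohomology.
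\end{remark}

\section{Rings of invariants in characteristic zero}

We now iterate the construction.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $K_0$ be the fraction field of $A$, with $G$ acting trivially, and let $\cV_0$ be the set of all valuation rings of $K_0$ containing $A$. Since $A$ is integrally closed, $\cO(\cV_0)=A$. Obtain $(K_{n+1},\cV_{n+1})$ from $(K_n,\cV_n)$ by Proposition \ref{step}, and put
$$R_n=\cO(\cV_n),\qquad R=\bigcup_{n\ge 0}R_n.$$
Then $R$ is a domain on which $G$ acts, and it is countable if $A$ and $G$ are. By induction $R_n^G=A$ for all $n$, so $R^G=A$. Let $\rho_n\colon R_{n+1}\to R_n$ be the map of Proposition \ref{step}(3), which restricts to the identity on $R_n$. The composites $\rho_0\cdots\rho_{n-1}\colon R_n\to A$ are compatible and define an $A$-linear equivariant map $\rho\colon R\to A$ with $\rho(1)=1$. This proves (2) and (3).

To prove (1), let $\Phi$ be a matrix over $R$ with $m$ columns. Choose $n$ such that its entries lie in $R_n$, and let $W$ be its kernel in $K_n^m$. If $W=0$, then $\Phi$ is injective over $R$. Otherwise, let $r=\dim W$ and let $\Psi$ be the $m\times r$ matrix over $R_{n+1}$ given by Proposition \ref{step}(2). We claim that
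$$0\longrightarrow R^r\xrightarrow{\ \Psi\ }R^m\xrightarrow{\ \Phi\ }\operatorname{im}\Phi\longrightarrow 0$$
is exact. Clearly $\Psi$ is injective and $\Phi\Psi=0$. Suppose $\Phi v=0$ with $v\in R^m$, and choose $l>n$ such that $v\in R_l^m$. The columns of $\Psi$ are a basis of the kernel of $\Phi$ over $K_l$, so $v=\Psi c$ for some $c\in K_l^r$. Let $V\in\cV_l$. By repeated use of Proposition \ref{step}(1), $V$ contains a member of $\cV_{n+1}$. Hence $\Psi$ has a left inverse $\Theta$ over $V$, and $c=\Theta v\in V^r$. As this holds for all $V\in\cV_l$, we have $c\in R_l^r$. The claim follows.

Thus every finitely presented $R$-module has a resolution of length at most two by finitely generated free modules. So $R$ is coherent and regular, and its weak dimension is at most two.
\end{proof}

This determines the pure subrings of coherent regular rings in characteristic zero.

\begin{cor}\label{classify}
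Let $A$ be a $\Q$-algebra. The following are equivalent:
\begin{enumerate}
\item $A$ is normal.
\item $A$ is a pure subring of a coherent regular ring of weak dimension at most two.
\item $A$ is a pure subring of a coherent regular ring.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{normal}, only the implication from (1) to (2) needs proof. For each maximal ideal $\fm$ of $A$, let $R(\fm)$ be a ring given by Theorem \ref{thmA} for $A_\fm$, and put $R=\prod_\fm R(\fm)$. The map $A\to\prod_\fm A_\fm$ is pure, since a linear system over $A$ is solvable if it is solvable over every $A_\fm$. The map $\prod_\fm A_\fm\to R$ has a retraction. Hence $A\to R$ is pure.

Let $\Phi$ be a matrix over $R$ with $s$ columns. Over each $R(\fm)$ its kernel is free of rank at most $s$. Grouping the factors according to this rank writes $R$ as a finite product of rings, over each of which the kernel of $\Phi$ is free of finite rank. So the kernel is finitely generated and projective, and $R$ has the properties in (2).
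\end{proof}

\begin{example}\label{segre}
Let $A$ be the Segre product of $B=\Q[x,y,z]/(x^3+y^3+z^3)$ and $\Q[u,v]$. It is a finitely generated domain of dimension three, and it is normal because it is a direct summand of $B[u,v]$. Its projective spectrum is $E\times\mathbb P^1$, where $E$ is an elliptic curve. If $\fm$ is the irrelevant ideal, then
$$H^2_\fm(A)_0\cong H^1(E\times\mathbb P^1,\cO)\ne 0,$$
so $A$ is not Cohen-Macaulay. By Theorem \ref{thmA} with $G=\mathbb Z$, the ring $A$ is the fixed ring of a single automorphism of a countable coherent regular domain, and is a direct summand of that domain.
\end{example}

\begin{remark}
The hypothesis that $G$ be infinite is necessary. Suppose $G$ is finite and acts on a regular domain $R$ containing $\Q$, and that $A=R^G$ is Noetherian and normal. Then $R$ lies in the integral closure of $A$ in a finite separable extension of its fraction field. So $R$ is a finitely generated $A$-module, and $A$ is Cohen-Macaulay by the theorem of Hochster and Eagon \cite{HE}. The bound on the weak dimension is also sharp. If $R$ has weak dimension at most one, its localizations at primes are valuation domains, and by Lemma \ref{localize} the same is true of any pure subring.
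\end{remark}

Recall from \cite{HuM} that a quasi-local ring is \emph{Gorenstein} if its finitely generated ideals have finite G-dimension. Coherent regular rings are Gorenstein. The proof that coherent Gorenstein rings are Cohen-Macaulay \cite[Proposition 5.6]{HuM} rests on the vanishing of the \v Cech cohomology $\check H^n_{\mathbf x}(R)$ for $n>\depth R$, when $\mathbf x$ is a weakly proregular sequence. For arbitrary sequences, no bound in terms of the depth is possible:

\begin{cor}
For every $d\ge 3$ there exist a quasi-local coherent regular domain $R$ and elements $\mathbf x=x_1,\dots,x_d$ of $R$ such that the depth and the FP-injective dimension of $R$ both equal $2$, but $\check H^d_{\mathbf x}(R)\ne 0$.
\end{cor}

\begin{proof}
Let $A$ be the localization of $\Q[x_1,\dots,x_d]$ at the origin. By Theorem \ref{thmA} and Lemma \ref{localize}, $A$ is a pure subring of a quasi-local coherent domain $R$ over which every finitely presented module has projective dimension at most two. By purity, $\check H^d_{\mathbf x}(R)$ contains $\check H^d_{\mathbf x}(A)\ne 0$.

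If $I$ is a proper finitely generated ideal of $R$ and $n=\pd_RR/I$, then $\Ext^n_R(R/I,R)\ne0$. Hence $\depth R\le 2$ by \cite[Proposition 2.9]{HuM}. By purity, neither of $x_1,x_2$ divides the other in $R$. So $(x_1,x_2)R$ is not principal and $\pd_RR/(x_1,x_2)R=2$. The Auslander-Buchsbaum formula \cite[Corollary 4.6]{HuM} now gives $\depth R=2$. The FP-injective dimension equals the depth by \cite[Theorem 5.16]{HuM}.
\end{proof}

\section{The Cohen-Macaulay property for pure subrings}

In this section we prove Theorem \ref{thmB}, beginning with prime characteristic. The first lemma is the argument of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{frobenius}
Let $R$ be a quasi-local coherent regular ring of prime characteristic $p$. Then the Frobenius endomorphism of $R$ is flat.
\end{lemma}

\begin{proof}
Let $R'$ denote $R$ regarded as an $R$-algebra through the Frobenius map. Let $I$ be a finitely generated ideal and $\mathbf F$ a finite resolution of $R/I$ by finitely generated free modules. The matrices of $\mathbf F\otimes_RR'$ are obtained from those of $\mathbf F$ by raising the entries to the $p$th power. This does not change the radicals of the ideals of minors, so $\mathbf F\otimes_RR'$ is acyclic by Proposition \ref{BE}. Thus $\Tor_1^R(R/I,R')=0$ for all such $I$, and $R'$ is flat.
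\end{proof}

\begin{prop}\label{split-finite}
Let $R$ be a quasi-local coherent regular ring of prime characteristic $p$, and let $S\supseteq R$ be an $R$-algebra which is finitely presented as an $R$-module. Then $R$ is a direct summand of $S$.
\end{prop}

\begin{proof}
Let $\tau=\{\varphi(1)\mid\varphi\in\Hom_R(S,R)\}$. Since $R$ is coherent, $\Hom_R(S,R)$ is finitely generated, and hence so is the ideal $\tau$. Let $K$ be the fraction field of $R$. Some $K$-linear form on $S\otimes_RK$ is nonzero at $1$, and clearing denominators shows that $\tau\ne 0$.

Let $R'$ be as in the preceding proof. Since $R'$ is flat and $S$ is finitely presented,
$$\Hom_R(S,R)\otimes_RR'\cong\Hom_{R'}(S\otimes_RR',R').$$
So the values at $1\otimes 1$ of the $R'$-linear forms on $S\otimes_RR'$ make up the ideal $\tau R'$. This is the ideal $\tau^{[p]}$ generated by the $p$th powers of the elements of $\tau$. For any $\varphi\in\Hom_R(S,R)$, the rule $s\otimes a\mapsto a\,\varphi(s^p)$ defines such a form, and its value at $1\otimes 1$ is $\varphi(1)$. Therefore $\tau\subseteq\tau^{[p]}\subseteq\tau^2$. By Nakayama's lemma, $\tau=R$.
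\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{thmB}]
Let $R\subseteq T$ be an integral extension. Purity can be checked at the maximal ideals of $R$, so we may assume $R$ is quasi-local, and hence an integrally closed domain. Consider a finite linear system over $R$ with a solution $t_1,\dots,t_n$ in $T$.

Suppose $R$ contains $\Q$. After factoring out a prime of $T$ lying over $(0)$, we may assume the $t_j$ lie in a finite extension $L$ of the fraction field $K$ of $R$. Applying $[L:K]^{-1}\operatorname{Tr}_{L/K}$ gives a solution in $R$.

Suppose $R$ has prime characteristic. Choose monic polynomials $f_j$ over $R$ with $f_j(t_j)=0$. Let $S$ be the quotient of $R[X_1,\dots,X_n]$ by the $f_j(X_j)$ and the given linear equations. Then $S$ is a finitely presented $R$-module, and $R\to S$ is injective because $S$ maps to $T$. The retraction of Proposition \ref{split-finite} carries the solution $X_1,\dots,X_n$ to a solution in $R$. This proves (1).

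For (2), by Lemma \ref{localize} we may assume $A$ is local and $R$ is quasi-local. Both are then domains. Let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field. It contains the corresponding ring $A^+$ for $A$. By (1), the composite $A\to R\to R^+$ is pure, and hence so is $A\to A^+$. Hochster and Huneke \cite{HH92} proved that, for an excellent local domain $A$ of prime characteristic, every system of parameters $x_1,\dots,x_d$ is a regular sequence on $A^+$. Thus, for $0\le i<d$,
$$(x_1,\dots,x_i)A:_Ax_{i+1}\ \subseteq\ (x_1,\dots,x_i)A^+\cap A\ =\ (x_1,\dots,x_i)A,$$
and $A$ is Cohen-Macaulay.
\end{proof}

In characteristic zero, finite extensions must be replaced by birational projective morphisms. Stable coherence supplies the finiteness needed to take traces. The next result holds in any characteristic.

\begin{prop}\label{split-proper}
Let $R$ be a quasi-local stably coherent regular ring with fraction field $K$. Let $Y$ be a closed subscheme of $\mathbb P^n_R$ defined by finitely many homogeneous polynomials, and assume $Y\times_R\Spec K\cong\Spec K$. Then the natural map $R\to\RG(Y,\cO_Y)$ has a left inverse in the derived category of $R$.
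\end{prop}

\begin{proof}
Let $S=R[t_0,\dots,t_n]$. For a graded $S$-module $M$, write $H^i(M)$ for the $i$th cohomology of the associated sheaf on $\mathbb P^n_R$. We claim that if $M$ is finitely presented, then $H^i(M)$ is a finitely presented $R$-module. It vanishes for $i>n$, and we use descending induction on $i$. Choose an exact sequence $0\to M'\to L\to M\to 0$ with $L$ a finitely generated graded free module. Since $S$ is coherent, $M'$ is finitely presented. In the exact sequence
$$H^i(M')\to H^i(L)\to H^i(M)\to H^{i+1}(M')\to H^{i+1}(L),$$
the second and fifth terms are finitely generated free $R$-modules. By induction and the coherence of $R$, the kernel of the last map is finitely presented. Hence $H^i(M)$ is finitely generated. The same conclusion applies to $M'$, so the cokernel of the first map is finitely presented. The claim follows.

Let $B=\RG(Y,\cO_Y)$. By the claim and Proposition \ref{regular}(2), $B$ is isomorphic in the derived category to a bounded complex $F$ of finitely generated free modules. Since $B\otimes_RK\cong K$, we have $\sum_i(-1)^i\rank F^i=1$. The multiplication on $B$ gives a morphism
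$$B\longrightarrow\RHom_R(B,B)\cong\Hom_R(F,F)$$
which carries $1$ to the class of the identity. The alternating sum of traces is a chain map $\Hom_R(F,F)\to R$, and it sends the identity to $1$. The composite $B\to R$ is the required left inverse.
\end{proof}

We also need resolution of singularities and the Grauert-Riemenschneider vanishing theorem, in the following form.

\begin{thm}\label{GR}
Let $(A,\fm)$ be an excellent normal local domain of dimension $d$ containing $\Q$. There is a projective birational morphism $Y\to\Spec A$ with $Y$ integral and regular. For any such $Y$, one has $H^j_\fm(\RG(Y,\cO_Y))=0$ for $j<d$.
\end{thm}

\begin{proof}
The first assertion is proved in \cite{Tem}. The second is the dual form of the relative Grauert-Riemenschneider theorem, which is established for schemes of equal characteristic zero in \cite{Mur}.
\end{proof}

A ring $A$ as in Theorem \ref{GR} has \emph{rational singularities} if $H^j(Y,\cO_Y)=0$ for all $j>0$ and all such $Y$. An excellent normal $\Q$-algebra has rational singularities if all its localizations at primes do.

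\begin{proof}[Proof of part (3) of Theorem \ref{thmB}]
By purity $A$ contains $\Q$. By Lemma \ref{localize} and Corollary \ref{normal}, we may assume that $(A,\fm)$ is a normal local domain of dimension $d$ and that $R$ is quasi-local. Let $Y\to\Spec A$ be as in Theorem \ref{GR} and put $B=\RG(Y,\cO_Y)$. Since $A\to R$ is an injection of domains, $Y_R=Y\times_A\Spec R$ satisfies the hypotheses of Proposition \ref{split-proper}. Hence the inclusion $A\to R$ factors, in the derived category of $A$, as
$$A\longrightarrow B\longrightarrow\RG(Y_R,\cO_{Y_R})\longrightarrow R.$$
Local cohomology is computed by tensoring with a \v Cech complex, so $H^j_\fm(A)\to H^j_\fm(R)$ is injective by purity. Consequently
\begin{equation}\label{injective}
H^j_\fm(A)\longrightarrow H^j_\fm(B)\quad\text{is injective for all }j.
\end{equation}
By Theorem \ref{GR} we get $H^j_\fm(A)=0$ for $j<d$. Thus $A$ is Cohen-Macaulay.

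We show that $H^j(Y,\cO_Y)=0$ for $j>0$ by induction on $d$, the case $d=0$ being trivial. Let $C$ be the cone of $A\to B$. As $A$ is normal, $H^j(C)$ is $H^j(Y,\cO_Y)$ for $j>0$ and is zero otherwise. The induction hypothesis applies to $A_\fp$ for $\fp\ne\fm$, so these modules have finite length and $H^j_\fm(C)=H^j(C)$. By \eqref{injective} and the long exact sequence, $H^j_\fm(B)\to H^j(C)$ is surjective. Hence $H^j(C)=0$ for $j<d$. It also vanishes for $j\ge d$, because the fibers of $Y\to\Spec A$ have dimension less than $d$.
\end{proof}

We close by comparing the two main theorems. Part (2) of Theorem \ref{thmB} shows that Theorem \ref{thmA} has no analogue in prime characteristic. Part (3) shows that the domain $R$ of Example \ref{segre} is not stably coherent. Since $R$ is countable and has weak dimension at most two, its global dimension is at most three \cite{Jen}. On the other hand, coherent rings of global dimension at most two are stably coherent \cite{GV}. So in characteristic zero the Hochster-Roberts theorem holds for excellent subrings of coherent rings of global dimension at most two, and first fails in global dimension three.

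\begin{thebibliography}{99}

\bibitem{AD}
B. Antieau and R. Datta, \emph{Valuation rings are derived splinters}, Math. Z. \textbf{299} (2021), 827--851.

\bibitem{ADT}
M. Asgharzadeh, M. Dorreh, and M. Tousi, \emph{Direct summands of infinite-dimensional polynomial rings}, arXiv:1409.2721.

\bibitem{AT}
M. Asgharzadeh and M. Tousi, \emph{On the notion of Cohen-Macaulayness for non-Noetherian rings}, J. Algebra \textbf{322} (2009), 2297--2320.

\bibitem{Ber}
J. Bertin, \emph{Anneaux coh\'erents r\'eguliers}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{273} (1971).

\bibitem{Bou}
J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem{Br}
W. Bruns, \emph{The existence of generic free resolutions and related objects}, Math. Scand. \textbf{55} (1984), 33--46.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

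\bibitem{Glaz89}
S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Mathematics, vol.~1371, Springer-Verlag, 1989.

\bibitem{Glaz92}
S. Glaz, \emph{Commutative coherent rings: historical perspective and current developments}, Nieuw Arch. Wisk. (4) \textbf{10} (1992), 37--56.

\bibitem{Glaz94}
S. Glaz, \emph{Coherence, regularity and homological dimensions of commutative fixed rings}, Commutative algebra (Trieste, 1992), World Scientific, 1994, pp.~89--106.

\bibitem{GV}
B. V. Greenberg and W. V. Vasconcelos, \emph{Coherence of polynomial rings}, Proc. Amer. Math. Soc. \textbf{54} (1976), 59--64.

\bibitem{HaM}
T. D. Hamilton and T. Marley, \emph{Non-Noetherian Cohen-Macaulay rings}, J. Algebra \textbf{307} (2007), 343--360.

\bibitem{HeM}
R. Heitmann and L. Ma, \emph{Big Cohen-Macaulay algebras and the vanishing conjecture for maps of Tor in mixed characteristic}, Algebra Number Theory \textbf{12} (2018), 1659--1674.

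\bibitem{Ho73}
M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem{Ho75}
M. Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conference Series, No.~24, American Mathematical Society, 1975.

\bibitem{HE}
M. Hochster and J. A. Eagon, \emph{Cohen-Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. \textbf{93} (1971), 1020--1058.

\bibitem{HH92}
M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem{HH95}
M. Hochster and C. Huneke, \emph{Applications of the existence of big Cohen-Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem{HR}
M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen-Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

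\bibitem{HuM}
L. Hummel and T. Marley, \emph{The Auslander-Bridger formula and the Gorenstein property for coherent rings}, J. Commut. Algebra \textbf{1} (2009), 283--314.

\bibitem{Jen}
C. U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem{KW}
Y. Kim and A. Walker, \emph{A note on non-Noetherian Cohen-Macaulay rings}, arXiv:1812.05079.

\bibitem{Kov}
S. J. Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{Mur}
T. Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. \textbf{12} (2025), 84--144.

\bibitem{PS}
C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

\bibitem{Tem}
M. Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

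\end{thebibliography}

\end{document}
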